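\documentclass[final,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newcommand{\Lr}{\textsf{L}}

\begin{document}

\begin{frontmatter}
\title{Short proofs of the characterizations of 2-thin and proper 2-thin graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs of \emph{thinness} at most two generalize interval graphs, and graphs of \emph{proper thinness} at most two generalize proper interval graphs. Bonomo-Braberman and Brito characterized both classes by rectangle intersection models. They also characterized the first one by monotone \Lr-models and by four forbidden ordered patterns. Their proofs rule out the cycles of auxiliary digraphs case by case.

We give short, self-contained proofs of the three theorems, including the assertions about prescribed partitions and orders. Each time, the required ordering is produced directly: by merging two lists, by sorting according to one number, or by removing vertices from the two ends of a list.
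\end{abstract}

\begin{keyword}
forbidden patterns \sep monotone \Lr-graphs \sep proper thinness \sep rectangle intersection graphs \sep thinness
\end{keyword}
\end{frontmatter}

\section{Introduction}

Interval graphs can be described by a geometric model or by a vertex ordering, and it is easy to pass from the first to the second: one sorts the intervals by their right endpoints. For a width parameter that generalizes interval graphs, it is natural to ask for a geometric description with an equally direct translation.

\subsection{Our focus}

We consider the three main characterizations of Bonomo-Braberman and Brito~\cite{BB}, which are Theorems~8, 13 and~25 in the arXiv version of their paper. In each of them, the harder implication asks for a vertex ordering. The proofs in~\cite{BB}, which are the only ones we know of, encode the constraints on that ordering in a digraph. They show that the topological orderings of the digraph are exactly the solutions, and then exclude every possible shape of a shortest cycle.

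We will instead construct the ordering explicitly; Table~\ref{tab} compares the two approaches. No result from the literature is used in our proofs.

\begin{table}[t]
\small\centering
\begin{tabularx}{\textwidth}{|Y|Y|Y|}
\hline
\textbf{Hypothesis} & \textbf{Ordering in~\cite{BB}} & \textbf{Ordering here}\\ \hline
Blocking 2-diagonal model & Digraph lemma; four shapes of cycles & Merge the two diagonals (Theorem~\ref{thm:thin})\\ \hline
Bi-semi-proper weakly 2-diagonal model & Second digraph lemma; five types of arcs; four shapes of cycles, with 27 subcases & Sort by one number (Theorem~\ref{thm:proper})\\ \hline
Ordering that avoids $Z_6,\dots,Z_9$ & Digraph lemma; lemma turning cycles into bipartite patterns & Remove end vertices (Theorem~\ref{thm:pat})\\ \hline
\end{tabularx}
\caption{How a (strongly) consistent ordering is obtained.}\label{tab}
\end{table}

\subsection{Thinness and proper thinness}

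Let $G=(V,E)$ be a graph. An ordering $<$ of $V$ is \emph{consistent} with a partition of $V$ into classes if, whenever $r<s<t$ and $rt\in E$,
\[
r,s\text{ in the same class}\ \Longrightarrow\ st\in E.
\]
It is \emph{strongly consistent} if, for the same triples, we also have
\[
s,t\text{ in the same class}\ \Longrightarrow\ rs\in E.
\]
The graph is \emph{$k$-thin} (resp.\ \emph{proper $k$-thin}) if some ordering is consistent (resp.\ strongly consistent) with a partition into $k$ classes. The least such $k$ is its \emph{thinness} (resp.\ \emph{proper thinness}). The first notion is due to Mannino, Oriolo, Ricci and Chandran~\cite{MORC}, and the second to Bonomo and de Estrada~\cite{BE}.

\subsection{Intersection models}

Chandran, Mannino and Oriolo~\cite{CMO} represented 2-thin graphs by rectangles whose upper-right corners lie on two diagonals. In~\cite{BB}, each rectangle is stretched towards the other class until just before its last earlier non-neighbor there. This yields the \emph{blocking} property, and with it a characterization. Our rectangle model and our \Lr-model are variants of those in~\cite{BB}, with coordinates chosen so that a single computation verifies both.

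Our contribution lies in the converse implications. We split the statement ``$u$ meets $v$'' into two one-sided statements, ``$u$ reaches $v$'' and ``$v$ reaches $u$'', and we order the vertices so that only one of the two needs to be tested.

The splitting itself is a known device. It underlies the description of interval digraphs as intersections of two Ferrers digraphs with complete union~\cite{SDRW}, a condition analogous to blocking. For monotone \Lr-graphs it is the description by pointed intervals in~\cite{MPT,ST}. For proper 2-thin graphs we will use intervals whose ends may be reversed. These are the \emph{signed intervals} of Hell, Huang, McConnell and Rafiey~\cite{HHMR}, which go back to~\cite{MRT}, and we apply to them the familiar idea of sorting by midpoints.

\subsection{Forbidden patterns}

Many graph classes consist of the graphs with a vertex ordering that avoids a few \emph{patterns}. We refer to~\cite{FH} for patterns on three vertices, and to~\cite{FHS} for recent work relating patterns to intersection models. Monotone \Lr-graphs are described by one pattern, called $Z_6$ below~\cite{MPT,ST}, and it is shown in~\cite{BB} that three more patterns single out the 2-thin graphs. As in~\cite{BB}, we read a pattern-avoiding ordering as one class followed by the reverse of the other. We observe that the four patterns express a single condition on pairs of vertices, which gives the partition and the consistent ordering at the same time.

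\subsection{Outline}

Section~\ref{sec:box} proves the two rectangle characterizations. It also shows that blocking cannot be omitted, by an example on 24 vertices (the one in~\cite{BB} has 72). Section~\ref{sec:L} describes monotone \Lr-models, and Section~\ref{sec:pat} proves the characterization by \Lr-models and patterns.

\subsection{Basic definitions}

Graphs are finite and simple, and classes of a partition may be empty. A \emph{model} of $G=(V,E)$ assigns a subset of the plane to each vertex, so that two distinct vertices are adjacent exactly when their sets meet. We use the same name for a vertex and its set.

\section{Rectangle models for 2-thin and proper 2-thin graphs}\label{sec:box}

\subsection{Formal definitions and the reach relation}

We recall the terminology of~\cite{BB}. A \emph{box} is a set $u=[X_1(u),X_2(u)]\times[Y_1(u),Y_2(u)]$. Its \emph{vertical} and \emph{horizontal prolongations} are $[X_1(u),X_2(u)]\times\mathbb R$ and $\mathbb R\times[Y_1(u),Y_2(u)]$, respectively.

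A model by boxes is \emph{weakly 2-diagonal} if the upper-right corners $(X_2(u),Y_2(u))$ are distinct and lie on two lines $y=x+d_1$ and $y=x+d_2$, where $d_1<d_2$. Its \emph{classes} are the sets $V^i=\{u: Y_2(u)=X_2(u)+d_i\}$, for $i=1,2$. We write $u\prec v$ if $u$ and $v$ are in the same class and $X_2(u)<X_2(v)$. Such a model is
\begin{itemize}
\item \emph{2-diagonal} if $d_1<0<d_2$ and the upper-right corners of $V^1$ and $V^2$ lie in the fourth and the second quadrant, respectively;
\item \emph{blocking 2-diagonal} if, in addition, for all disjoint $v\in V^1$ and $w\in V^2$, the vertical prolongation of $w$ meets $v$ or the horizontal prolongation of $v$ meets $w$;
\item \emph{bi-semi-proper} if $u\prec v$ implies $X_1(u)\le X_1(v)$ and $Y_1(u)\le Y_1(v)$.
\end{itemize}

We say that $u$ \emph{reaches} $v$, and write $u\to v$, if
\[
X_1(u)\le X_2(v)\quad\text{and}\quad Y_1(u)\le Y_2(v).
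\]
The following facts are immediate from the definitions.
\begin{itemize}
\item[(R1)] Two boxes meet if and only if each reaches the other.
\item[(R2)] If $u\to v$ and $v\prec v'$, then $u\to v'$. In particular, since $u\to u$, a box reaches all the boxes after it in its own class.
\item[(R3)] In a bi-semi-proper model, if $u\to v$ and $u'\prec u$, then $u'\to v$.
\end{itemize}
In a 2-diagonal model, any $v\in V^1$ and $w\in V^2$ satisfy $Y_1(v)\le0\le Y_2(w)$ and $X_1(w)\le 0\le X_2(v)$. Hence both ``$v\to w$'' and ``the vertical prolongation of $w$ meets $v$'' amount to $X_1(v)\le X_2(w)$. Likewise, both ``$w\to v$'' and ``the horizontal prolongation of $v$ meets $w$'' amount to $Y_1(w)\le Y_2(v)$. This gives one more fact.
\begin{itemize}
\item[(R4)] A 2-diagonal model is blocking if and only if $v\to w$ or $w\to v$ for all $v\in V^1$ and $w\in V^2$.
\end{itemize}

\begin{lemma}\label{lem:order}
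Given a weakly 2-diagonal model of $G$, let $<$ be an ordering of $V$ that extends $\prec$ and satisfies
\begin{equation}\label{eq:star}
uv\in E\iff v\to u\qquad\text{for all }u<v.
\end{equation}
Then $<$ is consistent with $V^1,V^2$. It is strongly consistent if the model is bi-semi-proper.
\end{lemma}

\begin{proof}
Let $r<s<t$ and $rt\in E$, so that $t\to r$. If $r,s$ are in the same class, then $t\to s$ by~(R2), so $st\in E$. If $s,t$ are in the same class and the model is bi-semi-proper, then $s\to r$ by~(R3), so $rs\in E$.
\end{proof}

\subsection{Definition and properties of the model $\mathcal M(G)$}\label{sec:model}

Let $G$ have an ordering consistent with a partition $V^1,V^2$. Name the vertices $1,\dots,n$ in this order, and let $N=n+1$. For $u\in V$ and $i=1,2$, define
\[
\lambda_i(u)=\tfrac12+\max\bigl(\{0\}\cup\{s\in V^i: s<u,\ su\notin E\}\bigr).
\]
Then $0<\lambda_i(u)<u$, and for every $t\in V^i$ other than $u$,
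\begin{equation}\label{eq:lambda}
\lambda_i(u)\le t\iff u<t\ \text{ or }\ ut\in E.
\end{equation}
Indeed, both sides hold if $u<t$, and both fail if $t<u$ and $ut\notin E$. If $t<u$ and $ut\in E$, then by consistency $u$ is adjacent to every $s\in V^i$ with $t\le s<u$, so both sides hold.

Let $\mathcal M(G)$ assign to $u$ the box
\[
\begin{array}{ll}
{[\lambda_2(u)-N,\ u]}\times[\lambda_1(u)-N,\ u-N] & \text{if }u\in V^1,\\[3pt]
{[\lambda_2(u)-N,\ u-N]}\times[\lambda_1(u)-N,\ u] & \text{if }u\in V^2.
\end{array}
\]

\begin{lemma}\label{lem:model}
$\mathcal M(G)$ is a blocking 2-diagonal model of $G$ with classes $V^1,V^2$, in which $\prec$ agrees with $<$ on each class. If $<$ is strongly consistent, then $\mathcal M(G)$ is bi-semi-proper.
\end{lemma}

\begin{proof}
The upper-right corners are $(u,u-N)$ for $u\in V^1$ and $(u-N,u)$ for $u\in V^2$, so they have the required positions and order. A box $u$ reaches another box $t\in V^i$ exactly when $\lambda_i(u)\le t$, because the remaining inequality, $\lambda_{3-i}(u)-N\le t$, always holds. By~\eqref{eq:lambda}, the earlier of two vertices always reaches the later, and the later reaches the earlier exactly when they are adjacent. By (R1) and (R4), we have a blocking model of $G$.

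Suppose that $<$ is strongly consistent, and let $u<v$ be in the same class. Every non-neighbor $s<u$ of $u$ is then a non-neighbor of $v$. So $\lambda_i(u)\le\lambda_i(v)$ for $i=1,2$, and the model is bi-semi-proper.
\end{proof}

\subsection{Characterization of 2-thin graphs}

\begin{theorem}[{\cite[Theorem 8]{BB}}]\label{thm:thin}
The 2-thin graphs are exactly the graphs with a blocking 2-diagonal model. More precisely, every ordering $<$ consistent with a partition $V^1,V^2$ yields such a model with classes $V^1,V^2$, in which $\prec$ agrees with $<$ on each class. Conversely, in every such model, $\prec$ extends to an ordering consistent with the classes.
\end{theorem}

\begin{proof}
$\Rightarrow$) Apply Lemma~\ref{lem:model}.

\medskip\noindent
$\Leftarrow$) We merge the two classes into one list. While both have unlisted vertices, consider the $\prec$-first unlisted vertex of each. By~(R4), one of these two reaches the other; list it next. By~(R2), it reaches every unlisted vertex. When one class is exhausted, append the rest of the other in the order $\prec$.

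The resulting ordering extends $\prec$, and each vertex reaches all later ones. So \eqref{eq:star} follows from~(R1), and Lemma~\ref{lem:order} applies.
\end{proof}

\subsection{The blocking property cannot be omitted}

This subsection is not needed for the characterizations. Let $H$ be the complete bipartite graph with sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, together with a pendant neighbor $a_i'$ of each $a_i$ and a pendant neighbor $b_i'$ of each $b_i$. Obtain $H^*$ by replacing each vertex of $H$ by two non-adjacent twins. Graphs like $H$ are known obstructions for interval bigraphs~\cite{HH,Mul}, and the link between substitution and partitions into independent classes comes from~\cite{Prod}.

\begin{proposition}
The graph $H^*$ has a 2-diagonal model and has thinness~3.
\end{proposition}

\begin{proof}
For $0<p,q<7$, let $B(p,q)=[p-7,q]\times[q-7.25,q-7]$, and let $B^T(p,q)$ be its reflection in the line $y=x$. Then $B(p,q)$ meets $B^T(p',q')$ if and only if $p\le q'$ and $p'\le q$. With $\varepsilon\in\{0,\frac12\}$ distinguishing twins, assign
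\[
\begin{array}{ll}
a_i\mapsto B(i,\,i+3+\varepsilon), & b_i'\mapsto B(i+3,\,i+\varepsilon),\\[2pt]
b_i\mapsto B^T(i,\,i+3+\varepsilon),\quad & a_i'\mapsto B^T(i+3,\,i+\varepsilon).
\end{array}
\]
Boxes in the same row are disjoint. Between the rows, $a_i$ always meets $b_j$, $b_i'$ never meets $a_j'$, and each of the pairs $a_i,a_j'$ and $b_i,b_j'$ meets exactly when $i=j$. So this is a 2-diagonal model of $H^*$.

For the upper bound, take the order $a_1',a_1,\dots,a_3',a_3,b_1',b_1,\dots,b_3',b_3$, with twins consecutive. The classes are the copies of the $a_i$, the copies of the $b_i$, and the primed vertices. Let $r<s<t$ with $rt\in E$ and $r,s$ in the same class. Either $r$ is primed and $s$ is its twin, or $r,s$ are in the first class and $t$ is in the second. In both cases $st\in E$.

Suppose now that $H^*$ has an ordering consistent with two classes. Identify $H$ with the subgraph formed by the earlier twin of each pair. Adjacent vertices $r<s$ of $H$ lie in different classes, since the later twin of $s$ is adjacent to $r$ but not to $s$. As $H$ is connected, its classes are the two sides of its bipartition. Relabel so that $a_1<a_2<a_3$ and $b_1<b_2<b_3$.

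For $i=1,2$, consistency forbids $a_i<a_3<a_i'$, so $a_i'<a_3$. It also forbids $b_1<a_i'<a_3$, so $a_i'<b_1$. Write $\{1,2\}=\{i,j\}$ with $a_i'<a_j'$. Consistency forbids $a_i'<a_j'<a_i$, and therefore $a_1\le a_i<a_j'<b_1$. By symmetry $b_1<a_1$, a contradiction.
\end{proof}

\subsection{Characterization of proper 2-thin graphs}

\begin{theorem}[{\cite[Theorem 13]{BB}}]\label{thm:proper}
For a graph $G$, these conditions are equivalent:
\begin{itemize}
\item[$(i)$] $G$ is proper 2-thin;
\item[$(ii)$] some blocking 2-diagonal model of $G$ is bi-semi-proper;
\item[$(iii)$] some weakly 2-diagonal model of $G$ is bi-semi-proper.
\end{itemize}
More precisely, every ordering $<$ strongly consistent with a partition $V^1,V^2$ yields a model as in $(ii)$ with classes $V^1,V^2$, in which $\prec$ agrees with $<$ on each class. Conversely, in every model as in $(iii)$, $\prec$ extends to an ordering strongly consistent with the classes.
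\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$) Apply Lemma~\ref{lem:model}.

\medskip\noindent
$(ii)\Rightarrow(iii)$) Every 2-diagonal model is weakly 2-diagonal.

\medskip\noindent
$(iii)\Rightarrow(i)$) For $u\in V^i$, let $\ell(u)=\max\{X_1(u),\,Y_1(u)-d_{3-i}\}$. A box $v$ of the other class has $Y_2(v)=X_2(v)+d_{3-i}$, so
\[
u\to v\iff \ell(u)-X_2(v)\le 0.
\]
Let $<$ order the vertices by increasing $\ell(u)+X_2(u)$, with ties broken arbitrarily. Along $\prec$, the coordinate $X_2$ increases strictly, and $\ell$ does not decrease because the model is bi-semi-proper. Hence $<$ extends $\prec$.

Let $u<v$. If they are in the same class, then $u\to v$ by~(R2). Otherwise, the definition of $<$ gives
\[
\ell(u)-X_2(v)\ \le\ \ell(v)-X_2(u),
\]
so $v\to u$ implies $u\to v$. In both cases \eqref{eq:star} follows from~(R1), and Lemma~\ref{lem:order} applies.
\end{proof}

\section{Monotone \Lr-models}\label{sec:L}

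In a \emph{monotone \Lr-model}, a vertex $u$ is the union of a vertical and a horizontal segment. These go from a corner $(p_u,-p_u)$ on the line $y=-x$ up to $(p_u,-\alpha_u)$ and right to $(\beta_u,-p_u)$. Thus $u$ is specified by an interval $I_u=[\alpha_u,\beta_u]$ and a point $p_u\in I_u$. The \emph{prolongations} of $u$ are the vertical and the horizontal line through its corner. The model is \emph{blocking} if, of any two disjoint \Lr's, one is met by a prolongation of the other.

For these models, let $u\to v$ mean that $p_v\in I_u$. The analogues of (R1) and (R4) hold.
\begin{itemize}
\item[(L1)] Two \Lr's meet if and only if each reaches the other.
\item[(L2)] The model is blocking if and only if $u\to v$ or $v\to u$ for all $u,v$.
\end{itemize}
Indeed, two \Lr's with the same corner meet and reach each other. If $p_u<p_v$, the only point at which one of $u,v$ can meet the other, or a prolongation of the other, is $(p_v,-p_u)$. This point belongs to $u$ exactly when $u\to v$, and to $v$ exactly when $v\to u$.

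\section{Characterization by four forbidden patterns}\label{sec:pat}

A \emph{pattern} on $1,\dots,k$ prescribes some pairs as edges and some as non-edges. An ordering $\lhd$ of $V$ \emph{contains} it if there are vertices $v_1\lhd\dots\lhd v_k$ that obey all the prescriptions, and \emph{avoids} it otherwise. We keep the names given in~\cite{BB} to the following patterns.
\[
\begin{array}{c|c|l|l}
 & k & \text{edges} & \text{non-edges}\\ \hline
Z_6 & 4 & 13,\ 24 & 23\\
Z_7 & 5 & 13,\ 35 & 23,\ 34\\
Z_8 & 6 & 13,\ 46 & 23,\ 45\\
Z_9 & 6 & 14,\ 34,\ 36 & 24,\ 35
\end{array}
\]
We say that $x$ is \emph{cut off from} $y$ if there are vertices $a,z$ with $az\in E$ and $xz\notin E$ such that
\[
a\lhd x\lhd z\unlhd y\qquad\text{or}\qquad y\unlhd z\lhd x\lhd a.
\]

\begin{lemma}\label{lem:cut}
An ordering contains one of $Z_6,Z_7,Z_8,Z_9$ if and only if there are two vertices each of which is cut off from the other.
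\end{lemma}

\begin{proof}
In each pattern, the vertices $2$ and $k-1$ are cut off from each other, by the prescribed edges at $1$ and at $k$.

Conversely, let $x\lhd y$ be cut off from each other. Choose $a\lhd x\lhd z\unlhd y$ and $x\unlhd z'\lhd y\lhd b$ with $az,z'b\in E$ and $xz,z'y\notin E$. If $z\lhd z'$, then $a,x,z,z',y,b$ form $Z_8$. If $z=z'$, then $a,x,z,y,b$ form $Z_7$. If $z'\lhd z$ and $z'z\notin E$, then $a,z',z,b$ form $Z_6$. If $z'\lhd z$ and $z'z\in E$, then $z'\ne x$ and $z\ne y$, so $a,x,z',z,y,b$ form $Z_9$.
\end{proof}

\begin{theorem}[{\cite[Theorem 25]{BB}}]\label{thm:pat}
For a graph $G$, these conditions are equivalent:
\begin{itemize}
\item[$(i)$] $G$ is 2-thin;
\item[$(ii)$] some monotone \Lr-model of $G$ is blocking;
\item[$(iii)$] some ordering of $V$ avoids $Z_6$, $Z_7$, $Z_8$ and $Z_9$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$) With the notation of Section~\ref{sec:model}, let
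\[
I_u=[\lambda_1(u)-N,\ N-\lambda_2(u)],\qquad
p_u=\begin{cases}u-N&\text{if }u\in V^1,\\ N-u&\text{if }u\in V^2.\end{cases}
\]
Then $p_u$ is interior to $I_u$, and $u$ reaches $t\in V^i$ exactly when $\lambda_i(u)\le t$. By \eqref{eq:lambda}, (L1) and (L2), this is a blocking model of $G$.

\medskip\noindent
$(ii)\Rightarrow(iii)$) Order the vertices by $p_u$, with ties broken arbitrarily. Suppose that $x$ is cut off from $y$ by $a,z$. By~(L1), the interval $I_z$ contains $p_a$ as well as $p_z$, so it contains $p_x$. Since $xz\notin E$, (L1) gives $p_z\notin I_x$. As $p_z$ lies between $p_x$ and $p_y$, it follows that $x$ does not reach $y$. By~(L2), no two vertices are cut off from each other, and Lemma~\ref{lem:cut} applies.

\medskip\noindent
$(iii)\Rightarrow(i)$) Write the vertices in a row, in an ordering $\lhd$ that avoids the patterns. We remove them one at a time; ``cut off'' always refers to the whole row. While at least two vertices remain, Lemma~\ref{lem:cut} shows that one of the two ends of the remaining row is not cut off from the other. Remove it, and put it in $V^1$ if it is the left end and in $V^2$ if it is the right end. The last vertex goes to either class. Let $<$ be the order of removal.

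Let $r<s<t$, with $r,s$ in the same class and $rt\in E$, and let $y$ be the opposite end when $s$ was removed. Since $r$ and $s$ were removed from the same side, we have $r\lhd s\lhd t\unlhd y$ or $y\unlhd t\lhd s\lhd r$. As $s$ is not cut off from $y$, we conclude that $st\in E$. So $<$ is consistent with $V^1,V^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} F. Bonomo, D. de Estrada, On the thinness and proper thinness of a graph, Discrete Appl. Math. 261 (2019) 78--92.

\bibitem{BB} F. Bonomo-Braberman, G.A. Brito, Intersection models and forbidden pattern characterizations for 2-thin and proper 2-thin graphs, Discrete Appl. Math. 339 (2023) 53--77; arXiv:2104.03937.

\bibitem{Prod} F. Bonomo-Braberman, C.L. Gonzalez, F.S. Oliveira, M.S. Sampaio Jr., J.L. Szwarcfiter, Thinness of product graphs, Discrete Appl. Math. 312 (2022) 52--71; arXiv:2006.16887.

\bibitem{MPT} D. Catanzaro, S. Chaplick, S. Felsner, B.V. Halld\'orsson, M.M. Halld\'orsson, T. Hixon, J. Stacho, Max point-tolerance graphs, Discrete Appl. Math. 216 (2017) 84--97; arXiv:1508.03810.

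\bibitem{CMO} S. Chandran, C. Mannino, G. Oriolo, The independent set problem and the thinness of a graph, manuscript, as cited in~\cite{BB}.

\bibitem{FH} L. Feuilloley, M. Habib, Graph classes and forbidden patterns on three vertices, SIAM J. Discrete Math. 35 (2021) 55--90.

\bibitem{FHS} L. Feuilloley, M. Habib, A. Sorondo, Constrained intersection representations and forbidden patterns, arXiv:2611.16849, 2026.

\bibitem{HH} P. Hell, J. Huang, Interval bigraphs and circular arc graphs, J. Graph Theory 46 (2004) 313--327.

\bibitem{HHMR} P. Hell, J. Huang, R.M. McConnell, A. Rafiey, Interval-like graphs and digraphs, in: Proc. MFCS 2018, LIPIcs 117; arXiv:1804.05258.

\bibitem{MORC} C. Mannino, G. Oriolo, F. Ricci, S. Chandran, The stable set problem and the thinness of a graph, Oper. Res. Lett. 35 (2007) 1--9.

\bibitem{MRT} C.L. Monma, B. Reed, W.T. Trotter, Threshold tolerance graphs, J. Graph Theory 12 (1988) 343--362.

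\bibitem{Mul} H. M\"uller, Recognizing interval digraphs and interval bigraphs in polynomial time, Discrete Appl. Math. 78 (1997) 189--205.

\bibitem{SDRW} M. Sen, S. Das, A.B. Roy, D.B. West, Interval digraphs: an analogue of interval graphs, J. Graph Theory 13 (1989) 189--202.

\bibitem{ST} M. Soto, C. Thraves Caro, p-BOX: a new graph model, Discrete Math. Theor. Comput. Sci. 17 (2015) 169--186.

\end{thebibliography}

\end{document}
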